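\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\OR}{\mathcal O_R}
\newcommand{\SR}{\mathbf S_R}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear Landau--Zener scattering]{Nonlinear Landau--Zener
scattering from an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

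\begin{abstract}
Carles and Fermanian-Kammerer proved that the solutions of a nonlinear
Landau--Zener system have scattering states, with a nonlinear phase
correction and a remainder of order $1/|s|$. We give a short proof of
their theorem. It rests on the fact that the energy is an explicit
primitive of the population difference, and on one change of unknown. No
compactness is needed, so the theorem holds in any Hilbert space. From
the same formulas, we deduce that the wave operators exist in finite
dimension without any phase shift, and we recover the comparison between
the nonlinear and the linear scattering operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical background}

The transition between two energy levels which are swept linearly through
each other was computed in 1932 by Landau \cite{La} and Zener \cite{Ze}.
Their model is
\[
-i\partial_s u=\begin{pmatrix}s&z\\ z&-s\end{pmatrix}u,
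\qquad u(s)\in\C^2,\quad z\in\R .
\]
A state carried by one component at $s=-\infty$ leaves the fraction
$\ee^{-\pi z^2}$ of its mass on that component at $s=+\infty$. Rigorous
versions of this formula for general avoided crossings are due to Hagedorn
\cite{Ha} and Joye \cite{Jo}. Fermanian Kammerer and G\'erard \cite{FG}
treated the case where $z$ is replaced by an operator.

In a Bose--Einstein condensate, each level is also shifted by an amount
which depends on the populations. This leads to the nonlinear models of Wu
and Niu \cite{WN} and of Zobay and Garraway \cite{ZG}. Their scattering
theory was established by Carles and Fermanian-Kammerer \cite{CF}. The
purpose of this note is to simplify the proof of the main theorem of
\cite{CF}, of which we know no other proof.

\subsection{The abstract system}\label{sec:setting}

Let $\cH$ be a complex Hilbert space, and let $G$ be a closed, densely
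defined operator on $\cH$ (any linear map, if $\dim\cH<\infty$). On
$\cH^2$, put
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
K=\begin{pmatrix}0&G\\G^*&0\end{pmatrix},\qquad V(s)=sJ+K .
\]
These operators are self-adjoint, and
\begin{equation}\label{eq:alg}
J^2=1,\qquad JK=-KJ,\qquad K^2=\diag(GG^*,G^*G).
\end{equation}
For $\delta\in\R$, the system studied in \cite{CF} is
\begin{equation}\label{eq:NL}
-i\partial_s u=V(s)u+\delta F(u)u,\qquad u(0)=u_0,
\end{equation}
where $F=\diag(F_1,F_2)$, $F_j(u)=f_j(\|u_1\|^2,\|u_2\|^2)$ and
$f_j\in\mathcal C^2(\R^2;\R)$.

As in \cite{CF}, the data are normalized and spectrally localized. Fix a
smooth cut-off $\theta$, supported in $[-1,1]$ and equal to one near the
origin. For $R>0$, let
\[
\Theta_R=\theta(K^2/R^2),\quad X_R=\{u\in\cH^2:\ \Theta_Ru=u\},\quad
\SR=\{u\in X_R:\ \|u\|=1\}.
\]
Since $X_R$ is a spectral subspace of $K^2$, it is invariant under $J$ and
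$K$, and $\|K\|\le R$ on $X_R$. All operators are henceforth restricted to
$X_R$, where \eqref{eq:NL} is an ordinary differential equation with a
locally Lipschitz vector field. The norm is conserved, because
$V(s)+\delta F(u)$ is self-adjoint. Each $u_0\in\SR$ thus generates a
unique solution $u\in\mathcal C^1(\R;\SR)$, and $u(s)$ depends continuously
on $u_0$.

\begin{notation}
The symbol $\OR(b)$ stands for a scalar, a vector or an operator whose norm
is at most $C|b|$, where $C$ depends only on $R$, $f_1$, $f_2$ and an upper
bound for $|\delta|$. A dot denotes the derivative with respect to $s$.
\end{notation}

\subsection{Scattering results}

The linear phase is
\[
\varphi(s,\lambda)=\frac{s^2}{2}+\frac\lambda2\ln|s| .
\]
The following statement is Theorem~1.3 of \cite{CF}, where it is proved for
$\dim\cH<\infty$. (We use the numbering of the arXiv version of \cite{CF}.)

\begin{theorem}\label{theo:scat}
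Let $u_0\in\SR$. There is a unique $\omega\in\cH^2$ such that, for
$s\ge1$,
\begin{align*}
u_1(s)&=\ee^{i\delta F_1(\omega)s+i\varphi(s,GG^*)}\omega_1+\OR(1/|s|),\\
u_2(s)&=\ee^{i\delta F_2(\omega)s-i\varphi(s,G^*G)}\omega_2+\OR(1/|s|).
\end{align*}
There is a unique $\alpha\in\cH^2$ such that the same formulas, with
$\alpha$ in place of $\omega$, hold for $s\le-1$. Both $\alpha$ and
$\omega$ belong to $\SR$.
\end{theorem}

The difficulty lies in the phase. The population difference
$q=\|u_1\|^2-\|u_2\|^2$ tends to its limit $\bar q$ at the rate $1/s$,
which is not integrable, whereas the nonlinear phase involves the integral
of $q-\bar q$. In \cite[Sections~3 and~4]{CF}, this is overcome by means of
the spectral projectors of the nonlinear Hamiltonian, a commutator calculus
in an algebra of operators which contains them, and several integrations by
parts. The scattering state is then extracted by compactness from a
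sequence of approximate solutions.

We keep the plan of \cite{CF}, which treats the populations before the
amplitude, but each step becomes a short computation. First, the energy $E$
of the system satisfies
\[
\dot E=q\qquad\text{and}\qquad E=sq+\OR(1).
\]
The second relation, combined with the first, shows that $q$ converges. The
first one also provides the primitive of $q$ which is needed for the phase.
Next, a near-identity change of unknown makes the system diagonal up to an
integrable remainder, and $\omega$ is obtained by integration.

\begin{remark}
The two tools are not new. For $\cH=\C$ and a cubic nonlinearity, $E$ is,
up to normalization, the Josephson Hamiltonian through which Liu, Fu, Ou,
Chen and Niu \cite{Liu} study the adiabatic limit. Near-identity
transformations are classical in asymptotic integration \cite{HL,Ea}. The
leading term of ours appears in the approximate solutions of
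\cite[Section~4.3]{CF} and, for the linear scalar model, in those of
\cite{GS}. What we add is the use of $E$ as an exact primitive of $q$, and
the application of the transformation, with a denominator depending on $u$,
to the exact nonlinear solution.
\end{remark}

The formulas obtained along the way also give the two other scattering
results of \cite{CF}. Define $W^\delta_\pm:\SR\to\SR$ by
$W_+^\delta(u_0)=\omega$ and $W_-^\delta(u_0)=\alpha$. The wave operators
are the inverses of these maps.

\begin{proposition}\label{prop:wave}
The maps $W_\pm^\delta$ are continuous and injective. If $\dim\cH<\infty$,
they are homeomorphisms of $\SR$.
\end{proposition}

\begin{remark}
In \cite[Proposition~1.6]{CF}, a prescribed state $\omega$ is reached up to
a phase shift, that is, in the form
$(\ee^{i\phi}\omega_1,\ee^{-i\phi}\omega_2)$, and the role of $\phi$ is
left as a question. Proposition~\ref{prop:wave} shows that one can always
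take $\phi=0$.
\end{remark}

In finite dimension, the scattering operator is therefore
$S_\delta=W_+^\delta\circ(W_-^\delta)^{-1}$. Let $u^\lin$, $\alpha^\lin$
and $\omega^\lin$ be the solution and the states associated with $u_0$ when
$\delta=0$, and let $U(s):u_0\mapsto u^\lin(s)$. By
Theorem~\ref{theo:scat}, the unitary operators
$\ee^{-iJ\varphi(s,K^2)}U(s)$ converge in norm as $s\to\pm\infty$. Hence
$W_\pm^0$ extend to unitary operators on $X_R$, and so does
$S^\lin=W_+^0(W_-^0)^{-1}$. The latter is computed in
\cite[Proposition~7]{FG}; we shall not need its expression. Our last
statement corresponds to \cite[Theorem~1.9]{CF}.

\begin{theorem}\label{theo:dev}
Let $|\delta|\le1$ and $u_0\in\SR$. Then $\omega=S^\lin\alpha+\OR(\delta)$.
In particular, $S_\delta=S^\lin+\OR(\delta)$ uniformly on $\SR$ when
$\dim\cH<\infty$. If $F_1=F_2=\underline F$, then
\[
\omega=\ee^{i\delta(\Lambda^++\Lambda^-)}S^\lin\alpha
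=\bigl(1+i\delta(\Lambda^++\Lambda^-)\bigr)S^\lin\alpha+\OR(\delta^2),
\]
with
\[
\Lambda^+=\int_0^{\infty}\!\bigl(\underline F(u^\lin)-\underline
F(\omega^\lin)\bigr)d\tau,\qquad
\Lambda^-=\int_{-\infty}^0\!\bigl(\underline F(u^\lin)-\underline
F(\alpha^\lin)\bigr)d\tau .
\]
\end{theorem}

Section~\ref{sec:prelim} collects three identities, and
Section~\ref{sec:scat} derives Theorem~\ref{theo:scat} from them. These two
sections contain the whole proof of the main theorem.
Proposition~\ref{prop:wave} and Theorem~\ref{theo:dev} are the subjects of
Sections~\ref{sec:wave} and~\ref{sec:dev}, respectively.

\section{Preliminaries to the proof of Theorem~\ref{theo:scat}}
\label{sec:prelim}

The function $s\mapsto u(-s)$ solves \eqref{eq:NL} with $(G,\delta)$
changed into $(-G,-\delta)$. This change preserves $K^2$, and $\varphi$ is
even in $s$, so $\alpha$ is the state at $+\infty$ of the reversed
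solution. We may therefore restrict our attention to positive times.

Set $q=\langle Ju,u\rangle$ and $k=\langle Ku,u\rangle$. As $\|u\|=1$, we
have $\delta F(u)=\cF(q)$, where, for $x\in[-1,1]$,
\[
\cF(x)=\delta\diag(f_1,f_2)\Bigl(\frac{1+x}2,\frac{1-x}2\Bigr)
=:M(x)+m(x)J .
\]
The real functions $M$ and $m$ are $\OR(\delta)$ in
$\mathcal C^2([-1,1])$. Following \cite[Section~3]{CF}, we write
\eqref{eq:NL} as
\begin{equation}\label{eq:red}
\dot u=i\bigl(\sigma J+K+M(q)\bigr)u,\qquad \sigma=s+m(q).
\end{equation}

\begin{lemma}\label{lem:id}
With $g=4m(q)k-4\langle JK^2u,u\rangle$, we have
\[
\dot q=\langle 2iJKu,u\rangle,\qquad \dot k=-\sigma\dot q,\qquad
\ddot q=4sk+g .
\]
In particular, $k$, $g$, $\dot q$ and $\dot\sigma=1+m'(q)\dot q$ are
$\OR(1)$.
\end{lemma}

\begin{proof}
For a fixed operator $A$, \eqref{eq:red} gives
$\frac{d}{ds}\langle Au,u\rangle=\langle i[A,\sigma J+K]u,u\rangle$. Take
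successively $A=J$, $K$ and $2iJK$. By \eqref{eq:alg}, the operator
$i[A,\sigma J+K]$ is equal to $2iJK$, $-2i\sigma JK$ and
$4\sigma K-4JK^2$, respectively.
\end{proof}

\section{Construction of the scattering states}\label{sec:scat}

\subsection{The energy and the nonlinear phase}

\begin{proposition}\label{prop:q}
There is $\bar q\in[-1,1]$ such that, for $s\ge1$,
\[
q(s)-\bar q=\OR(1/s),\qquad
Y(s):=-\int_s^\infty\bigl(q(\tau)-\bar q\bigr)d\tau=\OR(1/s),
\]
the integral being convergent as an improper integral.
\end{proposition}

\begin{proof}
Let $P$ be a primitive of $m$, and define the energy $E=sq+k+P(q)$. Since
$\dot k=-(s+m(q))\dot q$,
\[
\dot E=q,\qquad\text{hence}\qquad
\frac{d}{ds}\Bigl(\frac Es\Bigr)=-\frac{k+P(q)}{s^2}.
\]
As $k+P(q)$ is bounded, $E/s$ has a limit $\bar q$, which is also the limit
of $q$. We now normalize $P$ by $P(\bar q)=0$. Integration from $s$ to
infinity gives
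\begin{equation}\label{eq:E1}
E-s\bar q=s(q-\bar q)+k+P(q)
=s\int_s^\infty\frac{k+P(q)}{\tau^2}\,d\tau .
\end{equation}
The right side is $\OR(1)$. Therefore $q-\bar q=\OR(1/s)$, and consequently
$P(q)=\OR(1/s)$. Substitute $k=(\ddot q-g)/(4\tau)$ in the integral, and
integrate $\ddot q$ by parts:
\begin{equation}\label{eq:E2}
E-s\bar q=-\frac{\dot q(s)}{4s^2}
+s\int_s^\infty\Bigl(\frac{3\dot q}{4\tau^4}-\frac{g}{4\tau^3}
+\frac{P(q)}{\tau^2}\Bigr)d\tau=\OR(1/s).
\end{equation}
Thus $E-s\bar q$ is a primitive of $q-\bar q$ which vanishes at infinity.
In other words, it is equal to $Y$.
\end{proof}

Let $T(x)=\cF(x)-\cF(\bar q)-\cF'(\bar q)(x-\bar q)$. By Taylor's formula,
$T(q)=\OR(\delta/s^2)$. So the correction to the phase is well defined, and
for $s\ge1$,
\begin{equation}\label{eq:eps}
\eps(s):=-\int_s^\infty\bigl(\cF(q)-\cF(\bar q)\bigr)d\tau
=\cF'(\bar q)Y(s)-\int_s^\infty T(q)\,d\tau=\OR(\delta/s).
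\end{equation}

\subsection{Proof of Theorem~\ref{theo:scat}}

For $s\ge s_0:=1+2\max|m|$, we have $\sigma\ge s/2$, and we set
\[
w=\Bigl(1+\frac{JK}{2\sigma}\Bigr)u=u+\OR(1/s).
\]
Expanding both sides with \eqref{eq:alg}, we find
\[
\Bigl(1+\frac{JK}{2\sigma}\Bigr)(\sigma J+K)
=\Bigl(\sigma J+\frac{JK^2}{2\sigma}\Bigr)\Bigl(1+\frac{JK}{2\sigma}\Bigr)
-\frac{K^3}{4\sigma^2}.
\]
Since $\sigma J+M(q)=sJ+\cF(q)$ and $1/\sigma=1/s-m(q)/(s\sigma)$, equation
\eqref{eq:red} becomes
\begin{equation}\label{eq:w}
\dot w=i\Bigl(sJ+\frac{JK^2}{2s}+\cF(q)\Bigr)w+r,
\end{equation}
where, $\dot\sigma$ being bounded,
\begin{equation}\label{eq:r}
r=-\frac{i\,m(q)}{2s\sigma}JK^2w-\frac{2\dot\sigma JK+iK^3}{4\sigma^2}\,u
=\OR(1/s^2).
\end{equation}
The operator in parentheses in \eqref{eq:w} is the derivative of
\[
\Psi(s)=J\varphi(s,K^2)+s\cF(\bar q)+\eps(s).
\]
The $\Psi(s)$ are real functions of the commuting self-adjoint operators
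$J$ and $K^2$. Hence $\ee^{i\Psi}$ is unitary, and
$\frac{d}{ds}(\ee^{-i\Psi}w)=\ee^{-i\Psi}r$. It follows that
$\ee^{-i\Psi}w$ has a limit $\omega\in X_R$, and that
\begin{equation}\label{eq:duh}
w(s)=\ee^{i\Psi(s)}\Bigl(\omega-\int_s^\infty
\ee^{-i\Psi(\tau)}r(\tau)\,d\tau\Bigr).
\end{equation}
In view of \eqref{eq:eps} and \eqref{eq:r}, we conclude that
\begin{equation}\label{eq:final}
u(s)=\ee^{is\cF(\bar q)+iJ\varphi(s,K^2)}\omega+\OR(1/s)
\end{equation}
for $s\ge s_0$, and trivially also for $1\le s\le s_0$. The exponential is
unitary and commutes with $J$, so $\|\omega\|=1$ and
$\langle J\omega,\omega\rangle=\bar q$. Thus $\cF(\bar q)=\delta F(\omega)$,
and the two components of \eqref{eq:final} are the formulas of the theorem.

Finally, these formulas force $\|\omega_j\|=\lim\|u_j(s)\|$. This
determines $F(\omega)$, hence the exponentials, hence $\omega$. \qed

\section{The wave operators}\label{sec:wave}

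We prove Proposition~\ref{prop:wave}. By time reversal, it is enough to
consider $W_+^\delta$.

\subsection{Injectivity}

Let $u$ and $\tilde u$ be two solutions with the same state $\omega$. They
share the same $\bar q$, $P$ and $T$. We denote by $\Delta a=a-\tilde a$
the difference between the values of a quantity $a$ on the two solutions,
and we introduce the bounded, nonincreasing function
\[
d(s)=\sup_{\tau\ge s}\|\Delta u(\tau)\|,\qquad s\ge s_0 .
\]
By their explicit expressions, $k$, $\dot q$, $g$, $P(q)$, $s(w-u)$ and
$s^2r$ are Lipschitz functions of $u(s)\in\SR$, with constants $\OR(1)$
independent of $s\ge s_0$. We take differences in the formulas of
Section~\ref{sec:scat}, in the order in which they were obtained.

The second equality in \eqref{eq:E1} gives $\Delta q=\OR(d(s)/s)$, and so
$\Delta P(q)=\OR(d(s)/s)$. Then \eqref{eq:E2} gives
$\Delta Y=\OR(d(s)/s)$. Since $T'(x)=\OR(x-\bar q)$, we also have
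$\Delta T(q)=\OR(d(s)/s^2)$, and \eqref{eq:eps} yields
\[
\|\Delta \ee^{\pm i\Psi}\|\le\|\Delta\Psi\|=\|\Delta\eps\|=\OR(d(s)/s).
\]
Together with $r=\OR(1/s^2)$ and $\Delta r=\OR(d(s)/s^2)$, this shows
through \eqref{eq:duh} that $\Delta w=\OR(d(s)/s)$. The same bound follows
for $\Delta u=\Delta w-\Delta(w-u)$. As $d(s)/s$ is nonincreasing, we reach
$d(s)\le Cd(s)/s$ for some constant $C$. Therefore $d(s)=0$ for large $s$,
and $u=\tilde u$ by uniqueness for the Cauchy problem.

\subsection{Continuity and surjectivity}

By Proposition~\ref{prop:q}, the map $u_0\mapsto\bar q$ is a uniform limit
of continuous maps, so it is continuous. By \eqref{eq:final},
$W_+^\delta$ is the uniform limit of the continuous maps
$u_0\mapsto\ee^{-is\cF(\bar q)-iJ\varphi(s,K^2)}u(s)$, so it is continuous
as well.

If $\dim\cH<\infty$ and $X_R\ne\{0\}$, then $\SR$ is a compact connected
manifold without boundary. By Brouwer's invariance of domain
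\cite[Theorem~2B.3]{Hat}, a continuous injection between manifolds without
boundary of the same dimension is open. The range of $W_+^\delta$ is thus
open and compact, so it is all of $\SR$, and $W_+^\delta$ is a
homeomorphism. \qed

\section{The scattering operator for small $\delta$}\label{sec:dev}

This section is devoted to Theorem~\ref{theo:dev}. We define $\eps(s)$ for
all $s\ge0$ by the first integral in \eqref{eq:eps}, and write
$\eps=\mu+\beta J$ with $\mu$ and $\beta$ real. By
Proposition~\ref{prop:q} and \eqref{eq:eps},
\begin{equation}\label{eq:beta}
|\mu|+|\beta|+|\dot\beta|=\OR\bigl(\delta/(1+s)\bigr),\qquad s\ge0 .
\end{equation}

\subsection{Arbitrary nonlinearities}

As in \cite[Section~6.2]{CF}, we compare $u$ with the linear solution
shifted in time by $\bar m=m(\bar q)=\OR(\delta)$. With
$H(s)=V(s+\bar m)$, the function $v=\ee^{-isM(\bar q)-i\mu(s)}u$ solves
$\dot v=i(H+\dot\beta J)v$. We remove the last term by a corrector which
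commutes with $H$:
\[
y=(1-i\beta B)v,\qquad B=\frac{H}{1+s}=J+\frac{V(\bar m-1)}{1+s}.
\]
Indeed, \eqref{eq:beta} gives
\[
\dot y-iHy=\bigl(i\dot\beta(J-B)-i\beta\dot B+\beta\dot\beta BJ\bigr)v
=\OR\bigl(\delta/(1+s)^2\bigr).
\]
The function $u^\lin(s+\bar m)$ solves the same equation with zero right
side, and both $y(0)$ and $u^\lin(\bar m)$ are equal to $u_0+\OR(\delta)$.
Since $H$ is self-adjoint,
\[
y(s)-u^\lin(s+\bar m)=\OR(\delta),\qquad s\ge0 .
\]
On the other hand, as $s\to+\infty$, Theorem~\ref{theo:scat} gives
\begin{align*}
y(s)&=\ee^{iJ(\varphi(s,K^2)+s\bar m)}\omega+o(1),\\
u^\lin(s+\bar m)&=\ee^{iJ(\varphi(s,K^2)+s\bar m+\bar m^2/2)}\omega^\lin
+o(1).
\end{align*}
Hence $\omega=\omega^\lin+\OR(\delta)$ and, by time reversal,
$\alpha=\alpha^\lin+\OR(\delta)$. As $S^\lin$ is unitary and maps
$\alpha^\lin$ to $\omega^\lin$, we obtain
$\omega=S^\lin\alpha+\OR(\delta)$.

\subsection{Scalar nonlinearities}

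If $F_1=F_2=\underline F$, then $m=\beta=0$, so $v=\ee^{-i\mu(0)}u^\lin$.
It follows that $\omega=\ee^{-i\mu(0)}\omega^\lin$, that
$\underline F(u)=\underline F(u^\lin)$, and that
$\underline F(\omega)=\underline F(\omega^\lin)$. Consequently
$\delta\Lambda^+=-\mu(0)=\OR(\delta)$ and
$\omega=\ee^{i\delta\Lambda^+}\omega^\lin$. Time reversal changes the sign
of $\delta$, and gives $\delta\Lambda^-=\OR(\delta)$ and
$\alpha=\ee^{-i\delta\Lambda^-}\alpha^\lin$. The exact formula follows from
$\omega^\lin=S^\lin\alpha^\lin$, and its expansion from that of the
exponential. \qed

\end{document}
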